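# A short proof of the normal approximation theorem for the stochastic wave equation with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delerue proved that the solution of the one-dimensional stochastic wave equation with normalized Lévy noise converges in law, jointly with its velocity, to the solution with Gaussian white noise if and only if a Lindeberg condition holds. We give a short, self-contained proof. Sufficiency follows from an Euler scheme, Doob's inequality and the finite-dimensional central limit theorem. Necessity follows from one characteristic function at small times, and it requires only convergence of the solution, without its velocity.

## 1. The theorem

### Setting

For $\varepsilon>0$ let $Q^\varepsilon$ be a Lévy measure with $0<\sigma^2(\varepsilon)=\int z^2\,Q^\varepsilon(dz)<\infty$. Let $\mu^\varepsilon$ be a Poisson random measure on $(\mathbb R_+\times\mathbb R)\times\mathbb R$ with intensity $\mathrm{Leb}\otimes Q^\varepsilon$, relative to a filtration satisfying the usual conditions. The normalized Lévy noise is
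$$
M^\varepsilon(B)=\frac1{\sigma(\varepsilon)}\int_{B\times\mathbb R}z\,d(\mu^\varepsilon-\mathrm{Leb}\otimes Q^\varepsilon).
$$
We write $M^0=W$ for Gaussian space–time white noise.

Let $f:\mathbb R\to\mathbb R$ be Lipschitz with constant $\lambda>0$. Let
$$
A(t,x)=\{(s,y):s\ge0,\ |y-x|\le t-s\}
$$
be the backward light cone, which has area $t^2$. For $\varepsilon\ge0$, the mild solution of $\partial_{tt}u=\partial_{xx}u+f(u)\dot M^\varepsilon$ with zero initial data is the predictable field satisfying
$$
u^\varepsilon(t,x)=\frac12\int_{A(t,x)}f(u^\varepsilon)\,dM^\varepsilon,
\qquad \sup_{s\le t,\ y\in\mathbb R}E\,u^\varepsilon(s,y)^2<\infty \tag{1}
$$
for all $(t,x)$. Its existence and uniqueness are standard [6, 12]. Its velocity $\partial_tu^\varepsilon$, tested against a Schwartz function $\phi$, is
$$
v_t^\varepsilon(\phi)=\int g_{t,\phi}\,f(u^\varepsilon)\,dM^\varepsilon,
\qquad
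g_{t,\phi}(s,y)=\tfrac12\mathbf 1_{\{s\le t\}}\big[\phi(y+t-s)+\phi(y-t+s)\big]. \tag{2}
$$

Call a function of $(t,x)$ *cone-càdlàg* if, in the coordinates $(t-x,t+x)$, it is continuous from the upper right quadrant and has limits from the other three. The quadrants are defined by the relations $\ge$ and $<$. This is the $\preceq$-càdlàg property of [9].

As in [9], we use the cone-càdlàg version of $u^\varepsilon$ and the càdlàg version of $v^\varepsilon(\phi)$. Their existence comes out of our proof. In [9] the second process is written $\langle\bar v^\varepsilon,\phi\rangle$ for a distribution-valued càdlàg process $\bar v^\varepsilon$. We do not need $\bar v^\varepsilon$, but we construct it in the appendix for completeness.

Fix $T,L>0$. Let $\Omega^\dagger$ be the space of pairs $(w,h)$ with $w$ cone-càdlàg on $[0,T]\times[0,L]$ and $h$ càdlàg on $[0,T]$. Its metric $\chi^\dagger$ is the sum of the Skorokhod and $L^2$ distances between the first components and the Skorokhod distance between the second components. Up to topological equivalence, each Skorokhod distance is an infimum over time changes that include the identity, so it is at most the uniform distance. Thus we may assume
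$$
\|w-w'\|_{L^2}\le\chi^\dagger\big((w,h),(w',h')\big)\le(1+\sqrt{TL})\,\|w-w'\|_\infty+\|h-h'\|_\infty. \tag{3}
$$
We use nothing else about $\chi^\dagger$.

Convergence in law $Z^\varepsilon\Rightarrow Z^0$ in a metric space means that $E^*F(Z^\varepsilon)\to EF(Z^0)$ as $\varepsilon\to0$ for every bounded Lipschitz $F$ [11, Lemma 18.9]. The outer expectation $E^*$ accommodates the non-separable uniform norm. For Borel random elements this is the usual notion.

**Theorem.** *Consider the following statements.*

**(a)** *For every $\kappa>0$,*
$$
\ell_\varepsilon(\kappa):=\frac1{\sigma^2(\varepsilon)}\int_{|z|>\kappa\sigma(\varepsilon)}z^2\,Q^\varepsilon(dz)\longrightarrow0\qquad\text{as }\varepsilon\to0.
$$

**(b)** *For every $\phi\in C_c^\infty((0,L))$, $(u^\varepsilon,v^\varepsilon(\phi))\Rightarrow(u^0,v^0(\phi))$ in $\Omega^\dagger$ with the uniform norm.*

**(c)** *For every $\phi\in C_c^\infty((0,L))$, $(u^\varepsilon,v^\varepsilon(\phi))\Rightarrow(u^0,v^0(\phi))$ in $(\Omega^\dagger,\chi^\dagger)$.*

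**(d)** *$u^\varepsilon\Rightarrow u^0$ in $L^2([0,T]\times[0,L])$.*

*Then (a) implies (b), (b) implies (c), and (c) implies (d). If $f(0)\ne0$, all four are equivalent.*

The implications from (b) to (c) and from (c) to (d) are immediate from (3). The other two are proved in Sections 3 and 4.

### Previous work and what is new

Condition (a) comes from the Gaussian approximation of Lévy processes by Asmussen and Rosiński [2] and Cohen and Rosiński [8]. Chong and Delerue [7] treated the stochastic heat equation. The equivalence of (a) and (c) is Delerue's main theorem [9, Theorem 4.1], and I know of no other proof of it.

That proof establishes tightness in four function spaces, passes to the limit in martingale problems on a Skorokhod representation space, and reconstructs a white noise from the limit. It then shows that weak solutions are mild solutions. Necessity is obtained from semimartingale characteristics. Several of these steps rely on proofs in [7].

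The proof below needs none of these steps and uses no result from [7] or [9]. It rests on three observations.

1. The solution and its velocity are bounded linear images of a single three-parameter martingale.
2. This martingale is uniformly approximated by continuous functions of finitely many variables $M^\varepsilon(B)$, and the functions do not depend on $\varepsilon$.
3. At small times the equation is nearly additive, uniformly in $\varepsilon$.

The third observation also gives a stronger converse, from (d) to (a). The argument in [9] needs convergence of the velocity as well; see Remark 4.2 there.

The individual tools are classical. The martingale structure in light-cone coordinates is also used in [9]. Iterating Doob's inequality is due to Cairoli [5]. The Euler scheme is of the type studied by Walsh [13], and Fournier [10] combined Euler schemes with the central limit theorem for Lévy-driven SDEs. Controlling martingale oscillations through the limit laws of increments is in the spirit of Brown [4] and Aldous [1]. The final approximation argument is that of [3, Theorem 3.2].

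## 2. Two estimates that hold for every noise

Fix an integer $R>T+L$ and put $\Delta=A(R,0)$. This triangle contains $[0,T]\times[0,L]$, and it contains $A(p)$ for every $p\in\Delta$. The letter $C$ denotes constants that depend only on $R$ and $f$. We write $|B|$ for area and $\|\cdot\|_2$ for the norm of $L^2(P)$. In this section $\varepsilon\ge0$ is arbitrary and is dropped from the notation.

Define
$$
\pi(s,y)=(s,\ s-y,\ s+y),\qquad \Gamma=[-R,R]^3,\qquad
\Delta_c=\{p\in\Delta:\pi(p)\le c\}\quad(c\in\Gamma),
$$
with the coordinatewise order. Then $\pi(\Delta)\subset\Gamma$. For $p=(t,x)\in\Delta$ we have
$$
A(p)=\Delta_{\pi(p)}=\Delta_{(R,\,t-x,\,t+x)}.
$$
Strips have small area:
$$
|\Delta\cap\{a\le\pi_j\le a+\delta\}|\le2R\delta\qquad(j=1,2,3). \tag{4}
$$

Let $\mathbb D$ be the uniform closure of the linear span of the functions $c\mapsto\mathbf 1_{\{c\ge a\}}$ on $\Gamma$, where $a\in\mathbb R^3$. It contains the step functions on half-open boxes, hence all continuous functions. For a function $\psi$ on $\Gamma$, let $\|\psi\|$ be the supremum of $|\psi|$ over the rational points. Elements of $\mathbb D$ are right-continuous, so on $\mathbb D$ this is the uniform norm.

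An *elementary integrand* is a field $\xi\mathbf 1_B$, where $B\subset\Delta$ is a nonempty Borel set and $\xi\in L^2(P)$ is measurable with respect to the noise on $\bigcap_{p\in B}A(p)$. Note that
$$
\bigcap_{p\in B}A(p)\subset\{\pi_j\le\textstyle\inf_B\pi_j\}\qquad(j=1,2,3). \tag{5}
$$
The case $j=1$ shows that $\xi\mathbf 1_B$ is predictable, after removing a null set from $B$.

Call a predictable field $H$ *causal* if it is a limit in $L^2(P\otimes\mathrm{Leb}_\Delta)$ of finite sums of elementary integrands. Put
$$
X_H(c)=\int_{\Delta_c}H\,dM,\qquad c\in\Gamma.
$$

**Lemma 1 (maximal inequality).** *If $H$ is causal and $\eta\ge0$, then*
$$
E\big(\|X_H\|-\eta\big)_+^2\le64\,E\Big(\Big|\int_\Delta H\,dM\Big|-\eta\Big)_+^2. \tag{6}
$$
*In particular, $E\|X_H\|^2\le64\int_\Delta EH^2$. Moreover, $X_H$ has a version with paths in $\mathbb D$, and with continuous paths if $M=W$.*

*Proof.* Fix $j$, and let $\mathcal G^j_a$ be generated by the noise on $\Delta\cap\{\pi_j\le a\}$ and the null sets. We claim that $X_H(c)$ is a $\mathcal G^j$-martingale in $c_j$ when the other two coordinates are fixed.

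By linearity and the Itô isometry we may take $H=\xi\mathbf 1_B$, so that $X_H(c)=\xi M(B\cap\Delta_c)$. The second factor is a martingale, because the noise is centered and independent on disjoint sets. It vanishes for $c_j\le a:=\inf_B\pi_j$, and $\xi$ is $\mathcal G^j_a$-measurable by (5). This proves the claim.

The function $\rho(x)=(|x|-\eta)_+$ is convex and nonnegative. Let the coordinates of $c$ range over a finite subset of $[-R,R]$ containing $R$. Then $\max_{c_2,c_3}\rho(X_H(c))$ is a nonnegative submartingale in $c_1$. Doob's $L^2$ inequality, applied to each coordinate in turn, gives
$$
\begin{aligned}
E\max_c\rho(X_H(c))^2&\le4\,E\max_{c_2,c_3}\rho(X_H(R,c_2,c_3))^2\\
&\le16\,E\max_{c_3}\rho(X_H(R,R,c_3))^2\le64\,E\rho(X_H(R,R,R))^2.
\end{aligned}
$$
Monotone convergence gives (6).

It remains to find the versions. A sequence of fields with paths in $\mathbb D$ that is Cauchy for $(E\|\cdot\|^2)^{1/2}$ has an almost surely uniformly convergent subsequence. So by (6) it suffices to treat the field $c\mapsto M(B\cap\Delta_c)$.

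If $M=W$, this Gaussian field has a continuous version by (4) and Kolmogorov's criterion. If $M$ is a Lévy noise, keep only its compensated jumps of modulus greater than $1/k$. The field becomes a finite linear combination of functions $\mathbf 1_{\{c\ge\pi(p)\}}$ minus a multiple of the continuous function $|B\cap\Delta_c|$, so it lies in $\mathbb D$. The discarded noise has variance tending to $0$ as $k\to\infty$. By (6), applied to that noise, its field tends to $0$ for $(E\|\cdot\|^2)^{1/2}$. ∎

We always use these versions.

**The Euler scheme.** For $n\ge1$, partition $\Delta$ into the nonempty cells
$$
B_{ij}=\{p\in\Delta:\lfloor n\pi_2(p)\rfloor=i,\ \lfloor n\pi_3(p)\rfloor=j\}.
$$
There are at most $Cn^2$ of them. Put $A_{ij}=\bigcup_{k<i,\,l<j}B_{kl}$. For every $p\in B_{ij}$ we have $A_{ij}\subset A(p)$, and $|A(p)\setminus A_{ij}|\le C/n$ by (4). Define recursively
$$
\xi_{ij}=f\Big(\frac12\sum_{k<i,\ l<j}\xi_{kl}\,M(B_{kl})\Big),
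\qquad K_n=\sum_{i,j}\xi_{ij}\mathbf 1_{B_{ij}}, \tag{7}
$$
where an empty sum is $0$.

By induction, $\xi_{ij}$ is a continuous function of the variables $M(B_{kl})$ with $k<i$ and $l<j$, and *this function does not depend on the noise*. In particular $\xi_{kl}$ is independent of $M(B_{kl})$, so by induction every $\xi_{ij}$ is square integrable. Thus $K_n$ is a finite sum of elementary integrands.

**Lemma 2 (Euler error).** *Let $H=f(u)$. For all $p\in\Delta$ and $n\ge1$,*
$$
EH(p)^2\le C,\qquad E|H(p)-K_n(p)|^2\le C/n.
$$
*Consequently $H$ is causal, $\|\xi_{ij}\|_2\le C$, and $E\|X_H-X_{K_n}\|\le Cn^{-1/2}$.*

*Proof.* Suppose that a bounded measurable $e\ge0$ satisfies $e(p)\le a+b\int_{A(p)}e$ on $\Delta$. Then $\bar e(t)=\sup_{\pi_1(p)\le t}e(p)$ satisfies $\bar e(t)\le a+2Rb\int_0^t\bar e$. Gronwall's lemma gives $e\le a\exp(2R^2b)$.

By (1) and the Itô isometry,
$$
EH(p)^2\le2f(0)^2+\frac{\lambda^2}2\int_{A(p)}EH^2,
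$$
which gives the first bound. For $p\in B_{ij}$, (7) says that $K_n(p)=f\big(\frac12\int_{A_{ij}}K_n\,dM\big)$. Hence
$$
\begin{aligned}
E|H(p)-K_n(p)|^2&\le\frac{\lambda^2}4\Big(\int_{A(p)\setminus A_{ij}}EH^2+\int_{A_{ij}}E|H-K_n|^2\Big)\\
&\le\frac Cn+C\int_{A(p)}E|H-K_n|^2,
\end{aligned}
$$
which gives the second bound. The last assertion follows from Lemma 1. ∎

## 3. Sufficiency: (a) implies (b)

Let $\nu_\varepsilon$ be the image of $Q^\varepsilon$ under $z\mapsto z/\sigma(\varepsilon)$. Then $\int z^2\nu_\varepsilon(dz)=1$ and $\ell_\varepsilon(\kappa)=\int_{|z|>\kappa}z^2\nu_\varepsilon(dz)$. For bounded deterministic $g$ on $\Delta$, write $M^\varepsilon(g)=\int g\,dM^\varepsilon$. The Lévy–Khintchine formula reads
$$
Ee^{iM^\varepsilon(g)}=\exp\int_\Delta\int\big(e^{izg(p)}-1-izg(p)\big)\,\nu_\varepsilon(dz)\,dp. \tag{8}
$$

The next lemma concerns the noise alone. For $\psi\in\mathbb D$ and an integer $m\ge1$, let $P_m\psi\in\mathbb D$ be the step function $c\mapsto\psi(\lfloor mc\rfloor/m)$, with coordinatewise rounding.

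**Lemma 3.** *Assume (a).*

*(i) For Borel sets $B_1,\dots,B_N\subset\Delta$, we have $(M^\varepsilon(B_k))_{k\le N}\Rightarrow(W(B_k))_{k\le N}$.*

*(ii) For a Borel set $B\subset\Delta$, the field $Z^\varepsilon(c)=M^\varepsilon(B\cap\Delta_c)$ satisfies*
$$
\limsup_{\varepsilon\to0}E\|Z^\varepsilon-P_mZ^\varepsilon\|^2\le Cm^{-1/2},
\qquad E\|Z^0-P_mZ^0\|^2\le Cm^{-1/2}.
$$

*Proof.* (i) Let $g$ be a linear combination of the $\mathbf 1_{B_k}$. For real $x$ we have $|e^{ix}-1-ix+x^2/2|\le\min(|x|^3,x^2)$. So the exponent in (8) differs from $-\frac12\int g^2$ by at most
$$
\kappa\int|g|^3+\ell_\varepsilon(\kappa)\int g^2.
$$
Let $\varepsilon\to0$ and then $\kappa\to0$.

(ii) Consider the strips $S=B\cap\{k/m<\pi_j\le(k+1)/m\}$, for $j=1,2,3$ and integers $|k|\le Rm$. There are at most $Cm$ of them, and each has area at most $C/m$. Put $Z_S^\varepsilon(c)=M^\varepsilon(S\cap\Delta_c)$.

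Rounding down one coordinate of $c$ subtracts $Z^\varepsilon_S(c)$ from $Z^\varepsilon(c)$, for one of the strips $S$. Doing this for each coordinate in turn gives $\|Z^\varepsilon-P_mZ^\varepsilon\|\le3\max_S\|Z_S^\varepsilon\|$. For $\eta>0$,
$$
\max_S\|Z_S^\varepsilon\|^2\le2\eta^2+2\sum_S(\|Z_S^\varepsilon\|-\eta)_+^2.
$$
Therefore (6) gives, for every $\varepsilon\ge0$,
$$
E\|Z^\varepsilon-P_mZ^\varepsilon\|^2\le C\eta^2+C\sum_SE\big(|M^\varepsilon(S)|-\eta\big)_+^2. \tag{9}
$$

The function $(|x|-\eta)_+^2$ differs from $x^2$ by a continuous function of linear growth. Also $EM^\varepsilon(S)^2=|S|$ for all $\varepsilon\ge0$. So (i) and uniform integrability give
$$
\lim_{\varepsilon\to0}E\big(|M^\varepsilon(S)|-\eta\big)_+^2
=E\big(|W(S)|-\eta\big)_+^2\le\frac{EW(S)^4}{\eta^2}\le\frac C{\eta^2m^2}.
$$
Both at $\varepsilon=0$ and in the limit, the right side of (9) is thus at most $C\eta^2+C/(\eta^2m)$. Take $\eta=m^{-1/4}$. ∎

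Now assume (a), and put
$$
X^\varepsilon(c)=\int_{\Delta_c}f(u^\varepsilon)\,dM^\varepsilon.
$$
By Lemmas 1 and 2, $X^\varepsilon$ has paths in $\mathbb D$ and $X^0$ is continuous.

**Step 1: $X^\varepsilon\Rightarrow X^0$ in $\mathbb D$.** Fix $n$ and $m$. Put $Z_{ij}^\varepsilon(c)=M^\varepsilon(B_{ij}\cap\Delta_c)$, so that the Euler field $X_{K_n}$ for the noise $M^\varepsilon$ is $\sum\xi^\varepsilon_{ij}Z^\varepsilon_{ij}$. Define
$$
Y^\varepsilon=\sum_{i,j}\xi^\varepsilon_{ij}\,P_mZ^\varepsilon_{ij}.
$$
This is the image of finitely many variables $M^\varepsilon(B)$ under a continuous map into $\mathbb D$. Neither the sets $B$ nor the map depend on $\varepsilon$. Hence $Y^\varepsilon\Rightarrow Y^0$ by Lemma 3(i).

By Lemma 2 and the Cauchy–Schwarz inequality, for all $\varepsilon\ge0$,
$$
E\|X^\varepsilon-Y^\varepsilon\|\le Cn^{-1/2}+C\sum_{i,j}\big(E\|Z^\varepsilon_{ij}-P_mZ^\varepsilon_{ij}\|^2\big)^{1/2}.
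$$
If $F:\mathbb D\to\mathbb R$ is bounded and $1$-Lipschitz, Lemma 3(ii) now gives
$$
\begin{aligned}
\limsup_{\varepsilon\to0}|E^*F(X^\varepsilon)-EF(X^0)|
&\le\limsup_{\varepsilon\to0}E\|X^\varepsilon-Y^\varepsilon\|+E\|X^0-Y^0\|\\
&\le Cn^{-1/2}+Cn^2m^{-1/4}.
\end{aligned}
$$
Let $m\to\infty$ and then $n\to\infty$.

**Step 2: recovering the solution and its velocity.** For $(t,x)\in\Delta$, equation (1) says that almost surely
$$
u^\varepsilon(t,x)=\tfrac12X^\varepsilon(R,\,t-x,\,t+x). \tag{10}
$$
Let $\phi\in C_c^\infty((0,L))$ and $t\le T$. The kernel $g_{t,\phi}$ vanishes outside $\Delta$, and
$$
\phi(y+t-s)=\int_0^L\phi'(x)\mathbf 1_{\{s-y\le t-x\}}\,dx,
\qquad
\phi(y-t+s)=-\int_0^L\phi'(x)\mathbf 1_{\{s+y\le t+x\}}\,dx.
$$
Insert these in (2) and apply the stochastic Fubini theorem [12, Theorem 2.6]. Almost surely,
$$
v_t^\varepsilon(\phi)=\frac12\int_0^L\phi'(x)\big[X^\varepsilon(t,\,t-x,\,R)-X^\varepsilon(t,\,R,\,t+x)\big]\,dx. \tag{11}
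$$

The right sides of (10) and (11) define linear maps on $\mathbb D$ that are bounded for the uniform norms. Apply them to a generator $\mathbf 1_{\{c\ge a\}}$. The first gives a multiple of the indicator of a closed forward light cone, which is cone-càdlàg. The second gives $\mathbf 1_{\{t\ge a_1\}}$ times a continuous function, which is càdlàg. Both properties survive linear combinations and uniform limits.

Thus (10) and (11) provide a cone-càdlàg version of $u^\varepsilon$ on $\Delta$ and a càdlàg version of $v^\varepsilon(\phi)$ on $[0,T]$, both continuous if $\varepsilon=0$. This construction does not use (a). By right-continuity, such versions are unique up to indistinguishability on $\{t+|x|<R\}$ and on $[0,T]$, respectively. In particular, the versions of $u^\varepsilon$ for different $R$ patch together on $\mathbb R_+\times\mathbb R$.

So $(u^\varepsilon,v^\varepsilon(\phi))$ is the image of $X^\varepsilon$ under a fixed bounded linear map from $\mathbb D$ to $\Omega^\dagger$ with the uniform norm. Step 1 gives (b). ∎

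## 4. Necessity: (d) implies (a) when $f(0)\ne0$

Fix $0<t\le\min(T,1/\lambda)$. By (1), the finite number $\beta=\sup_{s\le t,\,y}\|u^\varepsilon(s,y)\|_2$ satisfies $\beta\le\frac t2(|f(0)|+\lambda\beta)$. Hence $\beta\le t|f(0)|$, and
$$
\Big\|\frac{f(u^\varepsilon(s,y))}{f(0)}-1\Big\|_2\le\lambda t
\qquad(s\le t,\ y\in\mathbb R,\ \varepsilon\ge0). \tag{12}
$$

By the stochastic Fubini theorem,
$$
\int_{[0,t]\times[0,L]}u^\varepsilon(p)\,dp=\int\gamma\,f(u^\varepsilon)\,dM^\varepsilon,
\qquad
\gamma(q)=\tfrac12\big|\{p\in[0,t]\times[0,L]:q\in A(p)\}\big|.
$$
The function $\gamma$ is bounded and is positive on $(0,t)\times(0,L)$. It vanishes outside $S=\Delta\cap\{\pi_1\le t\}$, and $|S|\le2Rt$. Put
$$
g=\frac{\gamma}{\|\gamma\|_{L^2}},\qquad I^\varepsilon=\int g\,\frac{f(u^\varepsilon)}{f(0)}\,dM^\varepsilon.
$$
Then $I^\varepsilon$ is a fixed continuous linear functional of $u^\varepsilon\in L^2([0,T]\times[0,L])$, so $I^\varepsilon\Rightarrow I^0$ by (d). By (12) and the Itô isometry, $\|I^\varepsilon-M^\varepsilon(g)\|_2\le\lambda t$ for all $\varepsilon\ge0$. Since $M^0(g)$ is standard normal,
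$$
\limsup_{\varepsilon\to0}\big|Ee^{iM^\varepsilon(g)}\big|\le e^{-1/2}+2\lambda t. \tag{13}
$$

Now fix $\kappa>0$. Bound $1-\cos(zg)$ by $z^2g^2/2$ when $|z|\le\kappa$, and by $2\,\mathbf 1_S\,z^2/\kappa^2$ when $|z|>\kappa$. By (8),
$$
-\log\big|Ee^{iM^\varepsilon(g)}\big|
=\int_\Delta\int\big(1-\cos(zg(p))\big)\,\nu_\varepsilon(dz)\,dp
\le\frac{1-\ell_\varepsilon(\kappa)}2+\frac{4Rt}{\kappa^2}.
$$
Together with (13), this gives
$$
\limsup_{\varepsilon\to0}e^{\ell_\varepsilon(\kappa)/2}\le\big(1+2\sqrt e\,\lambda t\big)\,e^{4Rt/\kappa^2}.
$$
The left side does not depend on $t$. Letting $t\to0$ shows that $\ell_\varepsilon(\kappa)\to0$. This completes the proof of the theorem. ∎

## Appendix. The distribution-valued velocity

This appendix is not used above. It constructs the process $\bar v^\varepsilon$ named in the statement of [9, Theorem 4.1], by the argument given in that paper.

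Let $(h_k)_{k\ge0}$ be the orthonormal Hermite functions, which satisfy $\|h_k'\|_{L^2}^2=k+\frac12$. Let $H_{-r}$ be the Hilbert space of series $\sum a_kh_k$ with squared norm $\sum(1+2k)^{-r}a_k^2$. For a Schwartz function $\phi$,
$$
g_{t,\phi}(s,y)=\mathbf 1_{\{s\le t\}}\phi(y)+\frac12\int_0^t\mathbf 1_{\{s\le a\}}\big[\phi'(y+a-s)-\phi'(y-a+s)\big]\,da.
$$
By stochastic Fubini, $v^\varepsilon(\phi)$ has a version that is a càdlàg martingale plus an absolutely continuous process. This version is continuous if $\varepsilon=0$. Doob's inequality, the Cauchy–Schwarz inequality and the moment bound in (1) give
$$
E\sup_{t\le T}v_t^\varepsilon(\phi)^2\le C'\big(\|\phi\|_{L^2}^2+\|\phi'\|_{L^2}^2\big),
$$
with $C'$ independent of $\phi$.

For $r>2$ and every $T$, it follows that $\sum_k(1+2k)^{-r}E\sup_{t\le T}v_t^\varepsilon(h_k)^2<\infty$. Hence the series
$$
\bar v^\varepsilon_t=\sum_kv_t^\varepsilon(h_k)\,h_k
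$$
almost surely converges in $H_{-r}$, locally uniformly in $t$. Its sum is càdlàg, and continuous if $\varepsilon=0$. The map $\phi\mapsto v_t^\varepsilon(\phi)$ is linear and bounded from $L^2(\mathbb R)$ to $L^2(P)$, so $\langle\bar v_t^\varepsilon,\phi\rangle=v_t^\varepsilon(\phi)$ almost surely for each $t$. Both processes are càdlàg, so they are indistinguishable. Statement (c) is therefore exactly the convergence asserted in [9, Theorem 4.1].

## References

[1] D. Aldous, Stopping times and tightness II, *Ann. Probab.* 17 (1989), 586–595.

[2] S. Asmussen and J. Rosiński, Approximations of small jumps of Lévy processes with a view towards simulation, *J. Appl. Probab.* 38 (2001), 482–493.

[3] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[4] B. M. Brown, Martingale central limit theorems, *Ann. Math. Statist.* 42 (1971), 59–66.

[5] R. Cairoli, Une inégalité pour martingales à indices multiples et ses applications, *Séminaire de Probabilités IV*, Lecture Notes in Math. 124, Springer, 1970, 1–27.

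[6] C. Chong, Lévy-driven Volterra equations in space and time, *J. Theoret. Probab.* 30 (2017), 1014–1058.

[7] C. Chong and T. Delerue, Normal approximation of the solution to the stochastic heat equation with Lévy noise, *Stoch. Partial Differ. Equ. Anal. Comput.* 8 (2020), 362–401.

[8] S. Cohen and J. Rosiński, Gaussian approximation of multivariate Lévy processes with applications to simulation of tempered stable processes, *Bernoulli* 13 (2007), 195–210.

[9] T. Delerue, Normal approximation of the solution to the stochastic wave equation with Lévy noise, arXiv:1911.01811 (2019).

[10] N. Fournier, Simulation and approximation of Lévy-driven stochastic differential equations, *ESAIM Probab. Stat.* 15 (2011), 233–248.

[11] A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.

[12] J. B. Walsh, An introduction to stochastic partial differential equations, *École d'Été de Probabilités de Saint-Flour XIV*, Lecture Notes in Math. 1180, Springer, 1986, 265–439.

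[13] J. B. Walsh, On numerical solutions of the stochastic wave equation, *Illinois J. Math.* 50 (2006), 991–1018.
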